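\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A hyperarithmetical model of Martin-L\"of's type theory\\ and the problem of products of formal topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ML}{\mathbf{MLW}}
\newcommand{\CZF}{\mathbf{CZF}}
\newcommand{\REA}{\mathbf{REA}}
\newcommand{\Zer}{\mathbf{Z}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\Ne}{\mathsf{Ne}}
\newcommand{\pair}{\mathsf{pair}}
\newcommand{\supp}{\mathsf{sup}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\wrec}{\mathsf{wrec}}
\newcommand{\BAR}{\mathsf{Bar}}
\newcommand{\oo}{\mathsf{o}}
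\newcommand{\ww}{\mathsf{w}}
\newcommand{\cov}{\lhd}
\newcommand{\dn}{\mathbin{\downarrow}}
\newcommand{\cand}[1]{[\![#1]\!]}
\newcommand{\cert}{\mathrel{::}}
\newcommand{\re}{\mathrel{\varepsilon}}
\newcommand{\nre}{\mathrel{\overline{\varepsilon}}}
\newcommand{\Seq}{\mathbb{N}^{*}}

\begin{document}
\maketitle

\begin{abstract}
We show that the category of formal topologies cannot be proved to have binary products, either in intensional Martin-L\"of's type theory with W-types and infinitely many universes or in $\CZF+\REA$. One factor of our counterexample is formal Baire space and the other has two basic opens. Both have a positivity predicate. Equalizers cannot be proved to exist either.

The proof rests on a realizability model which has W-types although all its sets of natural numbers are hyperarithmetical. As in Maietti and Maschio's predicative effective topos, realizers and non-realizers are described together by a fixpoint of a positive operator, which is not required to be the least one. We use this in two steps.

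First, we let the operator consult only programs which are provably well behaved. It then has exactly one fixpoint.

Second, we show that a product of our two topologies would put a fixpoint of the operator inside the model, which a diagonal argument forbids.

\medskip
\noindent Keywords: Formal topology, Realizability, Type theory, Constructive set theory\\
AMS classification: 03F50, 03F65, 03D70, 06D22
\end{abstract}

\section{Introduction}
Sambin's paper \cite{Sam} introduced formal topologies as a predicative counterpart of locales. A frame is replaced by a set of basic opens with a cover relation, and much of locale theory can be recovered in this way within Martin-L\"of's type theory. The product of two spaces is a notable exception. Its cover should be the least one containing the covers of the two factors, and the usual definition of such a cover quantifies over all subsets.

Coquand, Sambin, Smith and Valentini \cite{CSSV} dealt with this difficulty by restricting attention to \emph{inductively generated} formal topologies, whose products can be built by inductive definitions. The same approach works in Aczel's set theory $\CZF$ with the Regular Extension Axiom $\REA$ \cite{Acz06}; see also \cite{Pal}. The restriction is a real one. Not every formal topology can be shown to be inductively generated \cite{CSSV}, and the double negation topology is a basic example (see \cite{Gam,Cur10}). Curi \cite{Cur12} took the opposite route and obtained limits by enlarging the category.

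This leaves the question whether \emph{the category of all formal topologies has binary products} in these foundations. The lack of a construction has often been pointed out, but to our knowledge it has not been proved that none exists. The two usual methods for such results do not decide the matter. Uniformity principles, used in \cite{Cur10}, are consistent with full Separation \cite{BM}, and with full Separation products exist. A comparison of proof-theoretic strength is of no direct help either. The principle at stake in our example is a form of $\Pi^1_1$-comprehension, which is far weaker than type theory with W-types and one universe \cite{Set,Rat}.

Here we answer the question in the negative. Let $\ML$ be intensional Martin-L\"of's type theory with W-types and an infinite sequence of universes. We exhibit two formal topologies for which it is consistent with $\ML$ (theorem~\ref{main}), and with $\CZF+\REA$ (theorem~\ref{mainczf}), that they have no product. This holds whether or not a positivity predicate is part of the definition. For formal topologies without positivity predicate we prove the same about equalizers.

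Our method comes from Maietti and Maschio's predicative variant of the Effective Topos \cite{MM}. Following \cite{IMMS}, and in the tradition of \cite{Fef}, they define a universe of realized sets through one positive operator, which generates a membership relation together with a relation of non-membership. They work with an arbitrary fixpoint of it, and keep the codes on which the two relations are complementary. Moreover, their arrows are programs which can be \emph{proved} in a fixed theory to map one class into another. Their universe has no W-types, and the clause for W-types would in general have many fixpoints. We obtain our model by moving the requirement of provability inside the clauses of the operator. This has two consequences.

First, the operator has a unique fixpoint even in the presence of W-types. Hence the whole realizability relation is hyperarithmetical.

Second, since every fixpoint is the intended one, no fixpoint can belong to the model. So there is a positive arithmetical operator for which $\ML$ cannot prove the existence of any fixpoint, in any universe (corollary~\ref{nofix}).

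The other ingredients of the model are also old. The distinction between potential and actual realizers is that of Kreisel's modified realizability \cite{Kre}, which P\'edrot and Tabareau \cite{PT} extended to dependent types by means of exceptions. Our potential realizers are given by a computability predicate in the style of \cite{ML}, defined as in \cite{All}, with neutral terms in the role of exceptions. Realizability combined with provability was used by Beeson \cite{Bee} for underivability results in arithmetic.

We treat the intensional theory and the set theory interpreted in it. We do not decide whether the result persists under function extensionality, univalence or stronger universe principles.

\section{How we build our counterexample}
Our metatheory is $\mathbf{ZFC}$. We proceed as follows:
\begin{list}{-}{}
\item We assign to each type a set of \emph{candidates}. Every type has candidates, including the empty type, and the candidates of a W-type are well-founded trees.
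\item We call a candidate \emph{certified} if Zermelo set theory proves that it is a candidate. This is a recursively enumerable notion.
\item Among certified candidates we single out \emph{realizers} and \emph{non-realizers} by a positive arithmetical operator $\Phi$, and we show that $\Phi$ has a unique fixpoint.
\item We show that realizers validate $\ML$, and that the predicates on natural numbers in the model form an $\omega$-model of arithmetical comprehension which contains no fixpoint of $\Phi$.
\item We prove constructively that a product of formal Baire space with a certain subspace of Sierpi\'nski space yields a sentence $\BAR$ of second-order arithmetic.
\item Finally, we show that in our $\omega$-model $\BAR$ would imply $\Pi^1_1$-comprehension, and hence the existence of a fixpoint of $\Phi$.
\end{list}

\section{Preliminaries on formal topologies}\label{prelim}
This section and the constructions in section~\ref{counter} can be read in either of two ways. In $\ML$ we fix a level $i$. A set is then a type in $\U_i$, a subset of $S$ is a function $S\to\U_i$, a cover takes values in $\U_i$, and logic is read by propositions as types. In $\CZF+\REA$ a cover is a class relation such that $\{a\mid a\cov V\}$ is a set for each set $V$.

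We write $V\between V'$ if $V\cap V'$ is inhabited. For subsets of a preorder we put
$$V\dn V':=\{c\mid \exists v\in V\,\exists v'\in V'\,(c\le v\wedge c\le v')\}.$$

\begin{definition}
A \emph{formal topology} is a preordered set $(S,\le)$, its \emph{base}, with a relation $a\cov V$ between elements and subsets of $S$, its \emph{cover}. Writing $V\cov V'$ for $\forall v\in V\,(v\cov V')$, we require:
\begin{enumerate}
\item if $a\in V$, then $a\cov V$;
\item if $a\cov V$ and $V\cov V'$, then $a\cov V'$;
\item if $a\le b$ and $b\cov V$, then $a\cov V$;
\item if $a\cov V$ and $a\cov V'$, then $a\cov V\dn V'$.
\end{enumerate}
It \emph{has inhabited covers} if $a\cov V$ implies that $V$ is inhabited.
\end{definition}

If covers are inhabited, the constantly true predicate is a positivity predicate in the sense of \cite{Sam,CSSV}.

\begin{definition}
A \emph{morphism} $r:\mathcal{S}\to\mathcal{S}'$ is a family of subsets $r^-b\subseteq S$, for $b\in S'$, such that, putting $r^-V:=\bigcup_{b\in V}r^-b$,
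\begin{enumerate}
\item[(M1)] $S\cov r^-S'$;
\item[(M2)] $r^-b\dn r^-b'\cov r^-(\{b\}\dn\{b'\})$;
\item[(M3)] if $b\cov' V$, then $r^-b\cov r^-V$.
\end{enumerate}
Two morphisms $r,s$ are equal if $r^-b$ and $s^-b$ cover each other for every $b$. Composition is given by $(s\circ r)^-c:=r^-(s^-c)$.
\end{definition}

We will refute a weakening of the universal property of products.

\begin{definition}\label{weak}
A \emph{weak product} of $\mathcal{S}_1$ and $\mathcal{S}_2$ is a formal topology $\mathcal{P}$ with morphisms $\pi_k:\mathcal{P}\to\mathcal{S}_k$ such that, for every $\mathcal{Z}$ with inhabited covers and all $u:\mathcal{Z}\to\mathcal{S}_1$ and $v:\mathcal{Z}\to\mathcal{S}_2$, there is $h:\mathcal{Z}\to\mathcal{P}$ with $\pi_1\circ h=u$ and $\pi_2\circ h=v$.
\end{definition}

A product in the category of all formal topologies is a weak product. If $\mathcal{S}_1$ and $\mathcal{S}_2$ have inhabited covers, so is a product in the category of formal topologies with a positivity predicate.

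A \emph{filter} in a preorder is an inhabited, upward closed subset which contains a lower bound of any two of its elements.

\begin{lemma}\label{filters}
Let $G$ be a filter in $(S,\le)$, and let $(F_x)_{x\in X}$ be a set-indexed family of filters whose union is $S$. Define $a\cov V$ by
$$\forall x\in X\,(a\in F_x\to V\between F_x)\ \wedge\ (a\in G\to\neg\neg\,V\between G).$$
This is a formal topology with inhabited covers.
\end{lemma}
\begin{proof}
Condition 1 is immediate. So is condition 2, since the conclusion about $G$ is a negation. Condition 3 holds because filters are upward closed. Condition 4 holds because a filter meeting $V$ and $V'$ meets $V\dn V'$. Covers are inhabited because every $a$ lies in some $F_x$.
\end{proof}

\section{The type theory $\ML$}
The theory $\ML$ is intensional Martin-L\"of's type theory \cite{NPS} with finite types $\N_k$ ($k\geq0$), natural numbers $\N$, the constructors $+,\Sigma,\Pi,\Id,\W$, and cumulative universes \`a la Russell $\U_0:\U_1:\cdots$, each closed under all these constructors. Every type belongs to some universe, and eliminators may be used towards any universe. Universes have no elimination rule. We allow the $\eta$-rule for $\Pi$, and we list the formation judgements presupposed by a rule among its premisses.

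\subsection{Notation for terms}
We erase type annotations and regard all expressions as untyped $\lambda$-terms, possibly open, with additional symbols of fixed arity. Binding is expressed by $\lambda$. Thus $(\Pi x:A)B$ is $\Pi(A,\lambda x.B)$, and $A\to B$ is its non-dependent case.

A term is \emph{canonical} if its outermost symbol is one of
$$\U_i,\ \N_k,\ \N,\ +,\ \Sigma,\ \Pi,\ \Id,\ \W,\qquad m_k\ (m<k),\ 0,\ \mathsf{S},\ \mathsf{inl},\ \mathsf{inr},\ \pair,\ \refl,\ \supp.$$
The remaining symbols are the \emph{eliminators}. Reduction is generated by $\beta$, $\eta$ and
\begin{align*}
\mathsf{R}_k(m_k,d_0,\dots,d_{k-1})&\to d_m, & \mathsf{E}(\pair(a,b),d)&\to d\,a\,b,\\
\mathsf{R}(0,d,e)&\to d, & \mathsf{R}(\mathsf{S}(a),d,e)&\to e\,a\,\mathsf{R}(a,d,e),\\
\mathsf{D}(\mathsf{inl}(a),d,e)&\to d\,a, & \mathsf{D}(\mathsf{inr}(b),d,e)&\to e\,b,\\
\mathsf{J}(\refl(a),d)&\to d\,a, & \wrec(\supp(a,f),d)&\to d\,a\,f\,(\lambda c.\wrec(f\,c,d)).
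\end{align*}
A term is \emph{neutral} if it is a variable, or an application $n\,t$ with $n$ neutral, or an eliminator whose first argument is neutral.

\begin{lemma}\label{CR}
No neutral term is convertible to a canonical one. Two convertible canonical terms have the same outermost symbol and convertible arguments.
\end{lemma}
\begin{proof}
The rules form a weakly orthogonal higher-order rewrite system, and such systems are confluent \cite{OR}. Reducts of neutral terms are neutral, and a canonical term can only be reduced inside its arguments.
\end{proof}

From now on \emph{we identify convertible terms}. In particular, judgementally equal expressions of $\ML$ are identified. Convertibility is recursively enumerable, so all syntactic notions remain arithmetical when a term is coded by the least G\"odel number in its class. We write $\Ne$ for the set of neutral terms and $\overline{n}$ for the numeral $\mathsf{S}^n(0)$.

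\subsection{Notation for second-order arithmetic}\label{soa}
Formulas of second-order arithmetic are built from $s=t$ and $s\in X$, where $s,t$ are primitive recursive terms, by $\neg$, $\wedge$, $\exists x$ and $\exists X$ \emph{only}. The other connectives and quantifiers are the classical abbreviations. Thus $\forall x\,\theta$ is $\neg\exists x\neg\theta$, and $\theta\to\theta'$ is $\neg(\theta\wedge\neg\theta')$.

For each level $i$ a formula $\theta$ gives a type $\theta^i:\U_{i+1}$. Number variables range over $\N$ and set variables over $\N\to\U_i$. Equations are identity types, $s\in X$ is $X\,s$, negation is $(-)\to\N_0$, and $\wedge$ and $\exists$ are $\Sigma$-types. If $\theta$ is arithmetical, then $\theta^i:\U_i$. In set theory we read $\theta$ literally, with set variables ranging over subsets of $\omega$.

\section{The hyperarithmetical realizability model}
Here we construct the model and determine its sets of natural numbers.

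\subsection{Candidates}
\begin{definition}
By recursion on $i$, let $\mathcal{T}_i$ be the least relation between terms and sets of terms which is closed under the following clauses. We write ``$A$ is a type of level $i$ with candidates $\cand{A}$'' for $(A,\cand{A})\in\mathcal{T}_i$.
\begin{enumerate}
\item A neutral term is a type, with candidates $\Ne$.
\item $\U_j$ is a type for $j<i$. Its candidates are the types of level $j$.
\item $\N_k$ is a type, with candidates $\Ne\cup\{m_k\mid m<k\}$. Also $\N$ is a type, and $\cand{\N}$ is the least set containing $\Ne\cup\{0\}$ and closed under $\mathsf{S}$.
\item If $A$ and $A'$ are types, so is $A+A'$. Its candidates are the neutral terms, the $\mathsf{inl}(a)$ with $a\in\cand{A}$, and the $\mathsf{inr}(a')$ with $a'\in\cand{A'}$.
\item If $A$ is a type and $a,b\in\cand{A}$, then $\Id(A,a,b)$ is a type. Its candidates are the neutral terms and, if $a=b$, the term $\refl(a)$.
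\item If $A$ is a type and $B\,a$ is a type for all $a\in\cand{A}$, then $\Pi(A,B)$, $\Sigma(A,B)$ and $\W(A,B)$ are types. We put
\begin{align*}
\cand{\Pi(A,B)}&:=\{f\mid f\,a\in\cand{B\,a}\text{ for all }a\in\cand{A}\},\\
\cand{\Sigma(A,B)}&:=\Ne\cup\{\pair(a,b)\mid a\in\cand{A},\ b\in\cand{B\,a}\}.
\end{align*}
The set $\cand{\W(A,B)}$ is the least $Y\supseteq\Ne$ which contains $\supp(a,f)$ whenever $a\in\cand{A}$ and $f\,c\in Y$ for all $c\in\cand{B\,a}$.
\end{enumerate}
A \emph{type} is a type of some level.
\end{definition}

The \emph{components} of a type in clause 4 are $A$ and $A'$. Those of a type in clause 6 are $A$ and the $B\,a$ with $a\in\cand{A}$. The \emph{subtrees} of a candidate $\supp(a,f)$ of $\W(A,B)$ are the $f\,c$ with $c\in\cand{B\,a}$. On pairs $(t,A)$ with $t\in\cand{A}$, we put $(t',A')\prec(t,A)$ if $A'$ is a component of $A$, or if $A'=A$ is a W-type and $t'$ is a subtree of $t$.

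\begin{lemma}\label{basic}
Each $\mathcal{T}_i$ is the graph of a partial function, and $\mathcal{T}_i\subseteq\mathcal{T}_{i+1}$. Every type has all neutral terms among its candidates. The relation $\prec$ is well-founded.
\end{lemma}
\begin{proof}
By lemma~\ref{CR}, a term matches at most one clause and determines its arguments. The first assertion follows by induction on the generation of $\mathcal{T}_i$.

The second follows by the same induction. For $\Pi$ we use that $\Ne$ is closed under application, and for $\U_j$ we use clause 1.

The components of a type are generated before it, so the component relation is well-founded. The subtree relation is well-founded on $\cand{\W(A,B)}$ by the minimality of this set. The relation $\prec$ is their lexicographic combination.
\end{proof}

\begin{theorem}\label{cansound}
Let $\Gamma\vdash t:A$ be derivable in $\ML$. Let $\gamma$ be a substitution such that, for each $x:B$ in $\Gamma$, the term $B\gamma$ is a type and $\gamma(x)\in\cand{B\gamma}$. Then $A\gamma$ is a type and $t\gamma\in\cand{A\gamma}$.
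\end{theorem}
\begin{proof}
We use induction on the derivation, and omit $\gamma$ from the notation. The variable and conversion rules are immediate, and cumulativity follows from lemma~\ref{basic}. The formation and introduction rules, and $\Pi$-elimination, are the clauses of the definition.

For the other elimination rules let $C$ be the motive and $s$ the eliminated candidate. By the premisses, $C\,s$ is a type. If $s$ is neutral, so is the result, which therefore lies in $\cand{C\,s}$. If $s$ is canonical, the result is convertible to the corresponding minor premiss applied to the arguments of $s$. This settles $\N_k$, $+$ and $\Sigma$. It also settles $\Id(A,a,b)$, because a canonical candidate is $\refl(a)$ and exists only if $a=b$.

For $\N$ and $\W$ we argue in the same way, by a side induction on $s$. For example, let $s=\supp(a,f)$. The side induction hypothesis says that $g:=\lambda c.\wrec(f\,c,d)$ is a candidate of $(\Pi c:B\,a)\,C(f\,c)$. Hence $\wrec(s,d)=d\,a\,f\,g\in\cand{C\,s}$.
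\end{proof}

\subsection{Certified candidates}
The previous subsection uses only natural numbers, a few iterated power sets of them, and Separation. It can therefore be carried out in Zermelo set theory $\Zer$. Its definitions are absolute for $V_{\omega+\omega}$, which is a model of $\Zer$. So whatever $\Zer$ proves about types and candidates is true.

\begin{definition}
We write $t\cert A$, and call the pair $(t,A)$ \emph{certified}, if $\Zer$ proves the sentence ``$A$ is a type and $t\in\cand{A}$''.
\end{definition}

Since $\Zer$ proves every true conversion, this does not depend on the representatives of $t$ and $A$.

\begin{lemma}\label{cert}
The relation $\cert$ is recursively enumerable, and $t\cert A$ implies $t\in\cand{A}$. Moreover:
\begin{enumerate}
\item if $\Gamma\vdash t:A$ is derivable and $\gamma(x)\cert B\gamma$ for each $x:B$ in $\Gamma$, then $t\gamma\cert A\gamma$;
\item if $f\cert\Pi(A,B)$ and $a\cert A$, then $f\,a\cert B\,a$;
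\item if $\pair(a,b)\cert\Sigma(A,B)$, then $a\cert A$ and $b\cert B\,a$, and the converse holds if $\Sigma(A,B)\cert\U_j$ for some $j$;
\item if $\mathsf{inl}(a)\cert A+A'$, then $a\cert A$, and similarly for $\mathsf{inr}$;
\item if $\supp(a,f)\cert\W(A,B)$, then $a\cert A$ and $f\cert B\,a\to\W(A,B)$;
\item if $A\cert\U_j$, then $z\cert A$ for every variable $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
The theory $\Zer$ is recursively axiomatized, and we have just seen that it is sound for these sentences. For each item, the corresponding implication about candidates is a theorem of $\Zer$, so we conclude by modus ponens in $\Zer$. For item 1 that implication is theorem~\ref{cansound}, applied to a given derivation.
\end{proof}

\subsection{Realizers and non-realizers}
As in \cite{MM}, we make the clauses of realizability positive by means of a second relation, which is meant to be the negation of the first.

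\begin{definition}\label{operator}
Let a set $X\subseteq\mathbb{N}$ code two binary relations $\re$ and $\nre$ on terms. The \emph{realizability condition} for $(t,A)$ says that one of the following holds:
\begin{enumerate}
\item $A=\U_j$ for some $j$;
\item $A=\N_k$ and $t=m_k$ for some $m<k$, or $A=\N$ and $t$ is a numeral;
\item $A=\Id(A_0,a,a)$ and $t=\refl(a)$;
\item $A=A_0+A_1$, and either $t=\mathsf{inl}(a)$ with $a\re A_0$ or $t=\mathsf{inr}(a)$ with $a\re A_1$;
\item $A=\Sigma(A_0,B)$ and $t=\pair(a,b)$ with $a\re A_0$ and $b\re B\,a$;
\item $A=\Pi(A_0,B)$, and $a\nre A_0\ \vee\ t\,a\re B\,a$ for all $a\cert A_0$;
\item $A=\W(A_0,B)$ and $t=\supp(a,f)$ with $a\re A_0$, and $c\nre B\,a\ \vee\ f\,c\re A$ for all $c\cert B\,a$.
\end{enumerate}
The \emph{dual condition} is obtained by negating this formula, pushing the negation down to the atoms, and replacing $\neg(s\re C)$ by $s\nre C$ and $\neg(s\nre C)$ by $s\re C$.

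The set $\Phi(X)$ codes the following two relations. The first consists of the certified pairs satisfying the realizability condition. The second consists of the certified pairs satisfying the dual condition.
\end{definition}

Since $\cert$ is recursively enumerable, $x\in\Phi(X)$ is an arithmetical formula in which $X$ occurs only positively.

\begin{theorem}\label{unique}
The operator $\Phi$ has exactly one fixpoint $H$, and $H$ is hyperarithmetical. In $H$, each certified pair satisfies exactly one of $t\re A$ and $t\nre A$, and no other pair satisfies either.
\end{theorem}
\begin{proof}
A fixpoint exists because $\Phi$ is monotone, and no fixpoint contains uncertified pairs.

Let $(t,A)$ be certified. By lemma~\ref{CR} and items 2--5 of lemma~\ref{cert}, the two conditions for $(t,A)$ consult $\re$ and $\nre$ only at certified pairs $(t',A')\prec(t,A)$. For instance, in clause 7 these are $(a,A_0)$ and, for $c\cert B\,a$, the pairs $(c,B\,a)$ and $(f\,c,A)$. Here $f\,c$ is a subtree of $t$, because $c\cert B\,a$ implies $c\in\cand{B\,a}$.

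By $\prec$-induction, any two fixpoints therefore agree at every certified pair. If $\re$ and $\nre$ are complementary at the certified pairs below $(t,A)$, then the dual condition for $(t,A)$ is equivalent to the negation of the realizability condition. So complementarity also follows by $\prec$-induction.

Finally, $x\in H$ is equivalent both to $\exists X\,(\Phi(X)=X\wedge x\in X)$ and to $\forall X\,(\Phi(X)=X\to x\in X)$. Thus $H$ is $\Delta^1_1$.
\end{proof}

From now on $\re$ is the first relation coded by $H$, and we call $t$ a \emph{realizer} of $A$ if $t\re A$. By the theorem, clause 6 says that $t\,a\re B\,a$ for all $a\re A_0$. Clause 7 can be read in the same way.

\begin{remark}
In \cite{MM} complementarity is a condition imposed on codes, while here it holds for all certified pairs. Both uses of $\cert$ are needed for theorem~\ref{unique}. Replacing certified candidates by arbitrary terms would destroy uniqueness, since ill-founded trees could satisfy clause 7. Replacing them by all candidates would make $\Phi$ non-arithmetical.
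\end{remark}

\begin{theorem}[Validity]\label{valid}
Let $\Gamma\vdash t:A$ be derivable in $\ML$, and let $\gamma(x)\re B\gamma$ for each $x:B$ in $\Gamma$. Then $t\gamma\re A\gamma$.
\end{theorem}
\begin{proof}
Realizers are certified, so $t\gamma\cert A\gamma$ by item 1 of lemma~\ref{cert}. It remains to verify the realizability condition. We use induction on the derivation, again omitting $\gamma$.

If the type in the conclusion is a universe, the condition holds by clause 1. This covers the formation rules and cumulativity. The variable and conversion rules are immediate. The introduction rules and $\Pi$-elimination follow from clauses 2--7 and the induction hypothesis.

The type $\N_0$ has no realizers, so its elimination rule holds vacuously. A realizer of $\N_k$, of a sum or of a $\Sigma$-type is canonical, and its arguments are realizers. In these cases the eliminator is convertible to a minor premiss applied to realizers. If $p\re\Id(A,a,b)$, then $a=b$ and $p=\refl(a)$, so $\mathsf{J}(p,d)=d\,a$ realizes the required instance of the motive. The realizers of $\N$ are the numerals, and $\N$-elimination follows by induction on them.

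For $\W$-elimination, with motive $C$ and minor premiss $d$, we prove by $\prec$-induction that $s\re\W(A,B)$ implies $\wrec(s,d)\re C\,s$. We have $s=\supp(a,f)$ with $a\re A$. Also $f\re B\,a\to\W(A,B)$, by clause 7 and item 5 of lemma~\ref{cert}. The judgement
$$\Gamma,\ x:A,\ y:B\,x\to\W(A,B)\ \vdash\ \lambda c.\wrec(y\,c,d):(\Pi c:B\,x)\,C(y\,c)$$
is derivable. So $g:=\lambda c.\wrec(f\,c,d)$ is certified for $(\Pi c:B\,a)\,C(f\,c)$, by item 1 of lemma~\ref{cert}. If $c\re B\,a$, then $f\,c$ is a subtree of $s$ and a realizer, so $g\,c\re C(f\,c)$ by the side induction hypothesis. Hence $g$ is a realizer. By the main induction hypothesis for $d$, we get $\wrec(s,d)=d\,a\,f\,g\re C\,s$.
\end{proof}

\subsection{The sets of natural numbers of the model}
We say that a type is \emph{realized} if it has a realizer.

\begin{lemma}\label{logic}
For types which are certified elements of a universe:
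\begin{enumerate}
\item $A\to\N_0$ is realized if and only if $A$ is not;
\item $\Sigma(A,B)$ is realized if and only if $B\,a$ is realized for some $a\re A$;
\item $\Id(\N,\overline{m},\overline{n})$ is realized if and only if $m=n$.
\end{enumerate}
\end{lemma}
\begin{proof}
The types $A$ and $A\to\N_0$ are not both realized, since $\N_0$ is not. If $A$ is not realized, then a variable realizes $A\to\N_0$: it is certified by item 6 of lemma~\ref{cert}, and clause 6 is vacuous. Item 2 follows from clause 5 and item 3 of lemma~\ref{cert}. Item 3 follows from clause 3, lemma~\ref{CR} and theorem~\ref{valid}.
\end{proof}

\begin{definition}
For $P\re\N\to\U_i$ let $|P|:=\{n\mid P\,\overline{n}\text{ is realized}\}$. We denote by $\mathcal{M}_i$ the $\omega$-model consisting of all these sets.
\end{definition}

\begin{theorem}\label{truth}
Let $\theta(\vec{x},\vec{X})$ be a formula as in section~\ref{soa}, let $\vec{n}$ be numbers, and let $\vec{P}$ be realizers of $\N\to\U_i$. The instance of $\theta^i$ at the numerals for $\vec{n}$ and at $\vec{P}$ is realized if and only if $\mathcal{M}_i\models\theta(\vec{n},|\vec{P}|)$.
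\end{theorem}
\begin{proof}
All these instances are certified elements of $\U_{i+1}$ by theorem~\ref{valid}. A closed primitive recursive term is convertible to the numeral for its value. So the atomic cases follow from item 3 of lemma~\ref{logic} and the definition of $|P|$. The cases of $\neg$, $\wedge$ and the two existential quantifiers follow from items 1 and 2.
\end{proof}

\begin{theorem}\label{omega}
For every $i$, the model $\mathcal{M}_i$ satisfies arithmetical comprehension and consists of hyperarithmetical sets. It contains no fixpoint of $\Phi$, and it does not satisfy $\Pi^1_1$-comprehension.
\end{theorem}
\begin{proof}
If $\theta(x,\vec{X})$ is arithmetical and $\vec{P}$ are realizers of $\N\to\U_i$, then so is $\lambda x.\theta^i(x,\vec{P})$, by theorem~\ref{valid}. With theorem~\ref{truth} this gives arithmetical comprehension. Each $|P|$ is arithmetical in $H$, hence hyperarithmetical.

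Suppose that $\mathcal{M}_i$ contains a fixpoint of $\Phi$. By theorem~\ref{unique} this fixpoint is $H$. The set
$$D:=\{n\mid n\text{ codes a term }P\text{ such that }P\,\overline{n}\text{ is not realized}\}$$
is arithmetical in $H$, so $D=|Q|$ for some $Q$. If $q$ codes $Q$, then $q\in D$ if and only if $q\notin|Q|$, a contradiction.

Suppose that $\mathcal{M}_i$ satisfies $\Pi^1_1$-comprehension. Then it contains the intersection $K$ of all $X\in\mathcal{M}_i$ with $\Phi(X)\subseteq X$. By monotonicity $\Phi(K)\subseteq K$, and so $\Phi(\Phi(K))\subseteq\Phi(K)$. As $\Phi(K)\in\mathcal{M}_i$, we also get $K\subseteq\Phi(K)$. Thus $K$ is a fixpoint of $\Phi$, which we have just excluded.
\end{proof}

\begin{corollary}\label{nofix}
There is an arithmetical formula $\varphi(x,X)$, positive in $X$, such that for no $i$ does $\ML$ prove the double negation of
$$(\Sigma P:\N\to\U_i)(\Pi x:\N)\,(P\,x\leftrightarrow\varphi^i(x,P)).$$
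\end{corollary}
\begin{proof}
Let $\varphi$ define $\Phi$. If the double negation were provable, the displayed type would be realized, by theorem~\ref{valid} and lemma~\ref{logic}. By theorem~\ref{truth} its first component would give a fixpoint $|P|\in\mathcal{M}_i$ of $\Phi$.
\end{proof}

\section{Two formal topologies without a product}\label{counter}
Here we define the counterexample and show that a product would contradict theorem~\ref{omega}. Until section~\ref{indep} we reason constructively, under either reading of section~\ref{prelim}.

\subsection{The two factors}
Let $\Seq$ be the set of finite sequences of natural numbers, identified with $\mathbb{N}$ by a primitive recursive bijection. We write $\sigma\le\tau$ if $\sigma$ extends $\tau$, and $\sigma{*}n$ for the extension of $\sigma$ by $n$.

\begin{definition}
\emph{Formal Baire space} $\mathcal{B}$ has base $\Seq$. Its cover is the least relation such that
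\begin{enumerate}
\item if $\sigma\le\tau$ for some $\tau\in V$, then $\sigma\cov V$;
\item if $\sigma{*}n\cov V$ for all $n$, then $\sigma\cov V$.
\end{enumerate}
The formal topology $\mathcal{D}$ has base $\{\oo,\ww\}$ with $\oo\le\ww$. Its cover is given by
\begin{align*}
\oo\cov V&\iff V\text{ is inhabited},\\
\ww\cov V&\iff V\text{ is inhabited and }\neg\neg\,\ww\in V.
\end{align*}
\end{definition}

The topology $\mathcal{B}$ is inductively generated, so it exists in type theory with W-types \cite{CSSV} and in $\CZF+\REA$ \cite{Acz06}. Its covers are inhabited, by induction. The topology $\mathcal{D}$ is the instance of lemma~\ref{filters} with the single filter $F=\{\oo,\ww\}$ and with $G=\{\ww\}$. Classically it is Sierpi\'nski space.

\begin{definition}\label{closure}
A \emph{branch} is a subset $G\subseteq\Seq$ which contains the empty sequence, is closed under initial segments, is linearly ordered, and satisfies $\neg\neg\exists n\,(\sigma{*}n\in G)$ for all $\sigma\in G$.

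A \emph{stable closure} of $V\subseteq\Seq$ is a subset $I\subseteq\Seq$ such that
\begin{enumerate}
\item[(a)] $V\subseteq I$;
\item[(b)] if $\sigma{*}n\in I$ for all $n$, then $\sigma\in I$;
\item[(c)] if $\neg\neg\,\sigma\in I$, then $\sigma\in I$;
\item[(d)] if $G$ is a branch and $G\between I$, then $\neg\neg\,G\between V$.
\end{enumerate}
We denote by $\BAR$ the sentence of second-order arithmetic, written as in section~\ref{soa}, which says that for every $V$ there is an $I$ satisfying (a), (b) and (d).
\end{definition}

\begin{lemma}\label{tobar}
If every subset of $\Seq$ has a stable closure, then $\BAR$ holds.
\end{lemma}
\begin{proof}
We must check that (a), (b) and (d) survive the rewriting with $\neg,\wedge,\exists$. For (a) this is clear. In (b) the hypothesis becomes equivalent to $\forall n\,\neg\neg(\sigma{*}n\in I)$, and (c) removes the double negation.

For (d), let $G$ satisfy the rewritten definition of a branch. Comparability of sequences is decidable, so $G':=\{\sigma\mid\neg\neg\,\sigma\in G\}$ is a branch. If $G\between I$, then $\neg\neg\,G'\between V$, and hence $\neg\neg\,G\between V$.
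\end{proof}

\subsection{What a product would provide}
\begin{lemma}\label{test}
For every branch $G$ there are a formal topology $\mathcal{Z}$ with inhabited covers and morphisms $u:\mathcal{Z}\to\mathcal{B}$ and $v:\mathcal{Z}\to\mathcal{D}$ such that
$$\sigma\in G\ \text{ and }\ u^-\sigma\cov u^-V\cup v^-\oo\qquad\text{imply}\qquad\neg\neg\,G\between V.$$
\end{lemma}
\begin{proof}
Give $\Seq\times\{\oo,\ww\}$ the product order. For $\tau\in\Seq$, let $F_\tau$ consist of all $(\sigma,e)$ such that $\sigma$ is an initial segment of the infinite sequence $\tau000\cdots$. Put $G^{+}:=G\times\{\ww\}$. These are filters, and $(\sigma,e)\in F_\sigma$. Let $\mathcal{Z}$ be the resulting topology of lemma~\ref{filters}. Writing $\langle\rangle$ for the empty sequence, put
$$u^-\sigma:=\{(\sigma,\ww)\},\qquad v^-e:=\{(\langle\rangle,e)\}.$$

Condition (M1) holds for $u$ and $v$, since $(\langle\rangle,\ww)$ is the greatest element. For (M2), two sequences with a common extension are comparable, and any two elements of $\{\oo,\ww\}$ are comparable. So each element of the left-hand side of (M2) lies below an element of the right-hand side.

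We prove (M3) for $u$ by induction on the cover of $\mathcal{B}$. The first rule is immediate. For the second it suffices that $(\sigma,\ww)\cov\{(\sigma{*}n,\ww)\mid n\in\mathbb{N}\}$. This holds because each $F_\tau$ containing $(\sigma,\ww)$ contains some $(\sigma{*}n,\ww)$, and because $G$ is a branch.

For (M3) for $v$, let $e\cov V$ in $\mathcal{D}$. Then $V$ is inhabited, so every $F_\tau$ meets $v^-V$. If $(\langle\rangle,e)\in G^{+}$, then $e=\ww$. Hence $\neg\neg\,\ww\in V$, and so $\neg\neg\,G^{+}\between v^-V$.

Finally, let $\sigma\in G$ and $(\sigma,\ww)\cov u^-V\cup v^-\oo$. Since $(\sigma,\ww)\in G^{+}$, we get $\neg\neg\,G^{+}\between(u^-V\cup v^-\oo)$. As $G^{+}$ is disjoint from $v^-\oo$, this gives $\neg\neg\,G\between V$.
\end{proof}

\begin{theorem}\label{product}
If $\mathcal{B}$ and $\mathcal{D}$ have a weak product, then every subset of $\Seq$ has a stable closure.
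\end{theorem}
\begin{proof}
Let $(\mathcal{P},\pi_1,\pi_2)$ be a weak product, and let $V\subseteq\Seq$. Put
$$Y:=\pi_1^-V\cup\pi_2^-\oo,\qquad I:=\{\sigma\mid\pi_1^-\sigma\cov Y\}.$$
By our conventions on covers, $I$ is a subset of $\Seq$. Condition (a) is clear. Condition (b) follows from (M3) for $\pi_1$, applied to $\sigma\cov\{\sigma{*}n\mid n\in\mathbb{N}\}$.

For (c), let $p$ be the proposition $\sigma\in I$ and assume $\neg\neg p$. The subset $V_p:=\{\oo\}\cup\{\ww\mid p\}$ covers both basic opens of $\mathcal{D}$. By (M1) and (M3), $\pi_2^-V_p$ covers every basic open of $\mathcal{P}$. Therefore
$$\pi_1^-\sigma\ \cov\ \pi_1^-\sigma\dn\pi_2^-V_p.$$
Let $c$ belong to the right-hand side. Either $c$ lies below an element of $\pi_2^-\oo$, or $p$ holds and $c$ lies below an element of $\pi_1^-\sigma$. In both cases $c\cov Y$. Hence $\pi_1^-\sigma\cov Y$, which is $p$.

For (d), let $G$ be a branch and $\sigma\in G\cap I$. Take $\mathcal{Z},u,v$ as in lemma~\ref{test}, and take $h$ with $\pi_1\circ h=u$ and $\pi_2\circ h=v$. Applying $h^-$ to $\pi_1^-\sigma\cov Y$ gives $u^-\sigma\cov u^-V\cup v^-\oo$. So $\neg\neg\,G\between V$.
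\end{proof}

\subsection{What an equalizer would provide}
Let $\mathcal{X}$ have base $\Seq$, with $\sigma\cov V$ if and only if $\neg\neg\exists\tau\in V\,(\sigma\le\tau)$. Let $\mathcal{F}$ have as base the finite lists of elements of $\Seq$, ordered by reverse inclusion, with $l\cov V$ if and only if $l\le l'$ for some $l'\in V$.

The topology $\mathcal{F}$ presents the free frame on $\Seq$. Thus a morphism $r$ into $\mathcal{F}$ is determined by the subsets $r^-[\sigma]$, which can be chosen arbitrarily; its value on any list is the iterated $\dn$ of its values on the entries. We define $r_0,r_1:\mathcal{X}\to\mathcal{F}$ by
$$r_0^-[\sigma]:=\{\sigma\},\qquad r_1^-[\sigma]:=\{\sigma{*}n\mid n\in\mathbb{N}\}.$$

\begin{theorem}\label{equalizer}
If $r_0$ and $r_1$ have an equalizer in the category of all formal topologies, then every subset of $\Seq$ has a stable closure.
\end{theorem}
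\begin{proof}
Let $e:\mathcal{E}\to\mathcal{X}$ be an equalizer, and put $I:=\{\sigma\mid e^-\sigma\cov e^-V\}$. Condition (a) is clear, and (b) follows from $r_0\circ e=r_1\circ e$.

For (c), let $p$ be $\sigma\in I$ and assume $\neg\neg p$. Then $\sigma\cov\{\sigma\mid p\}$ in $\mathcal{X}$. So $e^-\sigma\cov e^-\{\sigma\mid p\}\cov e^-V$.

For (d), let $G$ be a branch. Let $\mathcal{O}$ have base $\{\star\}$, with $\star\cov V'$ if and only if $\neg\neg\,\star\in V'$, and put $g^-\sigma:=\{\star\mid\sigma\in G\}$. This is a morphism $\mathcal{O}\to\mathcal{X}$: conditions (M1), (M2) and (M3) hold because $G$ is respectively inhabited, linearly ordered and closed under initial segments. Moreover $r_0\circ g=r_1\circ g$, because $\sigma\in G$ and $\exists n\,(\sigma{*}n\in G)$ have equivalent double negations. So $g$ factors through $e$. For $\sigma\in G\cap I$ it follows that $g^-\sigma\cov g^-V$, that is, $\neg\neg\,G\between V$.
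\end{proof}

\subsection{The independence theorem}\label{indep}
We now return to classical reasoning in the metatheory.

\begin{lemma}\label{notbar}
For every $i$, the sentence $\BAR$ is false in $\mathcal{M}_i$.
\end{lemma}
\begin{proof}
Suppose that it is true, and let $\theta(m)$ be a $\Pi^1_1$ formula with parameters in $\mathcal{M}_i$. Kleene's normal form theorem is provable from arithmetical comprehension \cite[Lemma V.1.4]{Sim}. It gives a tree $T\in\mathcal{M}_i$ such that $\mathcal{M}_i\models\theta(m)$ if and only if $T$ has no infinite path $f\in\mathcal{M}_i$ with $f(0)=m$. Apply $\BAR$ to $V:=\Seq\setminus T$, obtaining $I\in\mathcal{M}_i$.

If there is such a path, its initial segments form a branch in $\mathcal{M}_i$ which is disjoint from $V$. So $\langle m\rangle\notin I$ by (d). Conversely, let $\langle m\rangle\notin I$. By (b), every sequence outside $I$ has a one-step extension outside $I$. Always choosing the least one, we obtain a path recursive in $I$ which starts with $m$. By (a) it lies in $T$.

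Thus $\theta$ defines the set $\{m\mid\langle m\rangle\in I\}$, which belongs to $\mathcal{M}_i$. So $\mathcal{M}_i$ satisfies $\Pi^1_1$-comprehension, contrary to theorem~\ref{omega}.
\end{proof}

\begin{theorem}\label{main}
The theory $\ML$ remains consistent after adding, for all levels $i$ at once, the following axioms:
\begin{enumerate}
\item $\mathcal{B}$ and $\mathcal{D}$ have no weak product;
\item $r_0$ and $r_1$ have no equalizer.
\end{enumerate}
In particular, $\ML$ does not prove that formal topologies, with or without a positivity predicate, have binary products.
\end{theorem}
\begin{proof}
Let $A$ be the closed type asserting, at level $i$, that the weak product exists, or the one asserting that the equalizer exists. By theorems~\ref{product} and~\ref{equalizer} and lemma~\ref{tobar}, $\ML$ proves $A\to\BAR^i$. By theorem~\ref{truth} and lemma~\ref{notbar}, the type $\BAR^i$ is not realized. So $A$ is not realized, by theorem~\ref{valid}, and $A\to\N_0$ is realized, by lemma~\ref{logic}.

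Hence all the added axioms are realized. By theorem~\ref{valid}, a derivation of $\N_0$ from them would give a realizer of $\N_0$, and there is none.
\end{proof}

\section{Transfer to constructive set theory}
Here we derive the corresponding result for $\CZF+\REA$.

We recall Aczel's interpretation \cite{Acz78,Acz86}. Sets are the elements of the type $\mathsf{V}:=\W(\U_0,\lambda A.A)$. Extensional equality $\doteq$ and membership are defined by recursion, with values in $\U_0$, and each formula $\psi$ of set theory becomes a type $\|\psi\|$. If $\CZF+\REA$ proves a sentence $\psi$, then $\|\psi\|$ is inhabited. The verification of these axioms does not use extensional identity types, which serve for additional choice principles (see also \cite{Rat}). So it takes place in $\ML$.

\begin{lemma}\label{aczel}
For every sentence $\theta$ of second-order arithmetic, $\ML$ proves $\|\theta\|\leftrightarrow\theta^0$.
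\end{lemma}
\begin{proof}
The set $\omega$ is interpreted as $\supp(\N,\Delta)$, where $\Delta(n)$ is the $n$-th von Neumann ordinal. By induction, $\Delta(m)\doteq\Delta(n)$ is equivalent to $\Id(\N,m,n)$, and each primitive recursive function on $\omega$ corresponds under $\Delta$ to the same function on $\N$.

A subset $\alpha$ of $\omega$ gives the predicate $\lambda n.\|\Delta(n)\in\alpha\|:\N\to\U_0$. Conversely, a predicate $P:\N\to\U_0$ gives the subset $\supp(\Sigma(\N,P),\Delta\circ\mathsf{fst})$, whose predicate is pointwise equivalent to $P$. The claim follows by induction on formulas, with free variables matched by these correspondences.
\end{proof}

\begin{theorem}\label{mainczf}
The theory $\CZF+\REA+\neg\BAR$ is consistent. For each formula with set parameters, it proves that the formula does not define the cover of a weak product of $\mathcal{B}$ and $\mathcal{D}$, nor that of an equalizer of $r_0$ and $r_1$.
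\end{theorem}
\begin{proof}
Suppose that $\CZF+\REA$ proves $\neg\neg\BAR$. By lemma~\ref{aczel}, $\ML$ proves $(\neg\neg\BAR)^0$. Then $\mathcal{M}_0\models\BAR$ by theorems~\ref{valid} and~\ref{truth}, contrary to lemma~\ref{notbar}.

The second assertion is the set-theoretic reading of theorems~\ref{product} and~\ref{equalizer} and lemma~\ref{tobar}. Their proofs use the universal properties only for $\mathcal{O}$ and for the topologies of lemma~\ref{test}. These are defined uniformly from a set $G$, so no quantification over classes is involved.
\end{proof}

\begin{remark}
It is worth comparing this with the positive result of \cite{CSSV}, by which two inductively generated formal topologies have a product. In our example $\mathcal{B}$ is inductively generated and $\mathcal{D}$ has a base with two elements. So the hypothesis of that result cannot be dropped for even one of the two factors, not even when the base of that factor is finite.
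\end{remark}

\end{document}
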